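\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[bookmarksdepth=2]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sign}{sign}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\ph}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Stable processes killed at the origin]{A short proof of the spectral formulas for stable processes killed upon hitting the origin}
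\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{stable process, hitting time, potential kernel, spectral theory}

\begin{abstract}
We give a short proof of Mucha's two spectral formulas for a one-dimensional stable process of index $\alpha\in(1,2)$ and arbitrary skewness: one for the law of the hitting time of the origin, and one for the semigroup of the process killed at that time. The generalised eigenfunctions are identified as imaginary parts of the analytic continuation of the free potential kernel, and both formulas then follow from the residue theorem. The argument also gives a pointwise formula for the killed transition density.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proof of the two main theorems of Mucha~\cite{mucha}. They concern a stable process $X_t$ of index $\alpha\in(1,2)$, and they express the law of its hitting time of the origin, as well as the semigroup of the killed process, through generalised eigenfunctions $F^+$ and $F^-$. Unless $X_t$ is symmetric, these functions grow exponentially. To cope with this, the proof in~\cite{mucha} integrates the resolvent against analytic test functions, and then relies on Nevanlinna and Hardy classes, estimates of principal value integrals, the Fourier transform of the non-oscillating part of $F^+$, an interchange of integrals which do not converge absolutely, and a density argument. We need none of these steps. Apart from the textbook expression for the Laplace transform of a hitting time, our tools are the residue theorem and uniqueness of Laplace transforms.

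The law of the hitting time has several other descriptions. Yano, Yano and Yor~\cite{yyy} treated symmetric stable processes, and Peskir~\cite{peskir} and Simon~\cite{simon} those with one-sided jumps. For general skewness, the Mellin transform was found by Kuznetsov, Kyprianou, Pardo and Watson~\cite{kkpw}; Letemplier and Simon~\cite{ls} shortened its derivation and deduced a multiplicative factorisation. The spectral approach is due to Kwaśnicki~\cite{kwasnicki}, who covered a wide class of symmetric Lévy processes; see also~\cite{jk}. For non-symmetric processes we know of no proof of the spectral formulas other than that in~\cite{mucha}. The parallel problem in a half-line was solved for stable processes by Kuznetsov and Kwaśnicki~\cite{kk}, and studied for processes with completely monotone jumps in~\cite{suprema}.

Our plan is borrowed from~\cite{kk}, which is the closest work in method: use scaling to continue the resolvent analytically, and move the inversion contour to the negative half-line. For positive stable laws this kind of inversion goes back to Pollard~\cite{pollard}. In~\cite{kk} the plan requires the Wiener--Hopf factorisation and the double sine function. We observe that in $\RR\setminus\{0\}$ only one function has to be continued, namely the $1$-potential kernel $u$ of the free process. This is a non-symmetric Linnik density, known to be completely monotone on either half-line~\cite{erdogan}; the representation~\eqref{eq:first} below, which we prove again, is also equivalent to the factorisation in~\cite{ls}.

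It is easy to guess why $u$ should determine the eigenfunctions. If $L$ is the generator of $X_t$ and $z>0$, then $h(x)=u(-zx)$ satisfies $Lh=z^\alpha h$ away from the origin, and $h(0)=u(0)$ is real. Continuing formally to $z=e^{i\pi/\alpha}$ and taking imaginary parts, we get a solution of $Lh=-h$ which vanishes at the origin. This is only a motivation, but Proposition~\ref{prop:u} shows that the resulting function is exactly $-F^-/\alpha$.

\subsection{Main results}

Fix $\alpha\in(1,2)$ and $\rho\in[1-\frac1\alpha,\frac1\alpha]$, and put
\[
 \theta=(1-2\rho)\tfrac{\pi}{2},\qquad \kappa=\alpha\sin\tfrac{\pi}{\alpha}.
\]
Let $X_t$ be the Lévy process with
\begin{equation}\label{eq:psi}
 \EE^0 e^{i\xi X_t}=e^{-t\psi(\xi)},\qquad \psi(\xi)=|\xi|^\alpha e^{i\alpha\theta\sign\xi},
\end{equation}
where $\PP^x$ and $\EE^x$ refer to the starting point $x$. This is the stable process with $\PP^0(X_1>0)=\rho$. We write
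\[
 \tau_0=\inf\{t\ge0:X_t=0\},\qquad P_t^0f(x)=\EE^x(f(X_t);\,t<\tau_0),
\]
and we denote by $p_t^0(x,y)$ the kernel of $P_t^0$, in the version~\eqref{eq:hunt} below. For $x\ne0$ and $\beta=\frac\pi2-\theta\sign x$, set
\begin{align}
 G^+(x)&=\frac{\kappa}{\pi}\int_0^\infty\frac{r^\alpha\sin(\alpha\beta)}{r^{2\alpha}-2r^\alpha\cos(\alpha\beta)+1}\,e^{-r|x|}\,dr,\label{eq:G}\\
 F^+(x)=F^-(-x)&=e^{-x\sin\theta}\sin\bigl(|x|\cos\theta+\theta\sign x+\tfrac\pi\alpha-\tfrac\pi2\bigr)-G^+(x).\label{eq:F}
\end{align}
These are the functions of~\cite{mucha}. We also let $F^\pm(0)=0$ and
\[
 S^\pm(x)=e^{\mp x\sin\theta}\sin(x\cos\theta).
\]

\begin{theorem}\label{thm:hit}
For all $x\ne0$ and $t>0$,
\begin{equation}\label{eq:hit}
 \PP^x(\tau_0>t)=\frac{\kappa}{\pi\cos\theta}\int_0^\infty\frac{e^{-s^\alpha t}}{s}\,F^-(sx)\,ds .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:spec}
\textup{(a)} For all $x,y\ne0$ and $t>0$,
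\begin{equation}\label{eq:kernel}
 p_t^0(x,y)=\frac{1}{\pi\cos\theta}\int_0^\infty e^{-s^\alpha t}\bigl(F^-(sx)F^+(sy)+S^-(sx)S^+(sy)\bigr)ds .
\end{equation}
\textup{(b)} If $f$ and $g$ are bounded Borel functions with compact support and $t>0$, then
\begin{equation}\label{eq:spec}
\begin{aligned}
 &\int_\RR P_t^0f(x)g(x)\,dx\\
 &\qquad=\int_0^\infty\frac{e^{-s^\alpha t}}{\pi\cos\theta}\biggl(\int_\RR F^+(sy)f(y)\,dy\biggr)\biggl(\int_\RR F^-(sx)g(x)\,dx\biggr)ds\\
 &\qquad\quad+\int_0^\infty\frac{e^{-s^\alpha t}}{\pi\cos\theta}\biggl(\int_\RR S^+(sy)f(y)\,dy\biggr)\biggl(\int_\RR S^-(sx)g(x)\,dx\biggr)ds .
\end{aligned}
\end{equation}
\textup{(c)} Formula~\eqref{eq:spec} also holds for $f$ and $g$ in the class $\Ha$ of Definition~\ref{def:H}.
\end{theorem}

All integrals with respect to $s$ converge absolutely. Theorem~\ref{thm:hit} is Theorem~1.1 of~\cite{mucha}. Theorem~1.2 there asserts~\eqref{eq:spec} for some class of functions dense in $L^2(\RR)$, so it is contained in part~(b). Part~(c) recovers the particular class used there, while part~(a) is not stated there.

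\begin{remark}\label{rem:constants}
Throughout, we refer to the arXiv version of~\cite{mucha} from October 2019, and we have corrected three misprints in it. The factor $\kappa$ in~\eqref{eq:hit} and the factor $1/\pi$ in~\eqref{eq:spec} are missing from its statements, although both occur in intermediate formulas of its proofs. Moreover, the exponential form of $\psi$ is printed there with the opposite sign of $\theta$; the sign in~\eqref{eq:psi} is the one that corresponds to $\rho=\PP^0(X_1>0)$. See Remark~\ref{rem:check} for two checks.
\end{remark}

\subsection{Structure of the article}

The proof has three steps.
\begin{itemize}
\item In Section~\ref{sec:pre} we express the relevant Laplace transforms through $u$, and we prove an inversion lemma adapted to the variable $z=\lambda^{1/\alpha}$.
\item In Section~\ref{sec:u} we rotate the ray of integration in the Fourier integral for $u$ twice. The second rotation crosses one pole. The residue gives the oscillating part of $F^+$, and the remaining integral gives $G^+$.
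\item In Sections~\ref{sec:spec} and~\ref{sec:hit} we substitute the result into the inversion lemma and obtain Theorems~\ref{thm:spec} and~\ref{thm:hit}, respectively. These two sections are independent of each other.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

We use the notation
\[
 \omega=e^{i\pi/\alpha},\qquad \Omega=\CC\setminus(-\infty,0],\qquad \Sigma=\{z\in\Omega:\tfrac\pi2\le\arg z\le\tfrac\pi\alpha\}.
\]
Powers are principal, so that $(\omega s)^\alpha=(\bar\omega s)^\alpha=-s^\alpha$ for $s>0$. The letter $C$ stands for constants which may change from line to line. To \emph{rotate} a ray of integration means to apply the residue theorem in the sector swept by the ray. Whenever we do so, the integrand is $o(1/|w|)$ as the variable $w$ tends to $0$ or to $\infty$, uniformly in the sector, so the circular arcs contribute nothing.

\subsection{Stable Lévy processes}

Let $p_t$ be the continuous density of $X_t$ under $\PP^0$. Since $\alpha>1$, Fourier inversion shows that for $\lambda>0$ the potential kernel
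\[
 u_\lambda(x)=\int_0^\infty e^{-\lambda t}p_t(x)\,dt=\frac{1}{2\pi}\int_\RR\frac{e^{-i\xi x}}{\lambda+\psi(\xi)}\,d\xi
\]
is bounded and continuous. For every Lévy process with a bounded continuous potential kernel one has
\[
 \EE^xe^{-\lambda\tau_0}=\frac{u_\lambda(-x)}{u_\lambda(0)};
\]
see~\cite[Theorem~II.19]{bertoin} or~\cite[Section~43]{sato}. By the strong Markov property, $P_t^0$ has the kernel
\begin{equation}\label{eq:hunt}
 p_t^0(x,y)=p_t(y-x)-\EE^x(p_{t-\tau_0}(y);\,\tau_0<t).
\end{equation}
Write $u=u_1$, so that $u_{z^\alpha}(x)=z^{1-\alpha}u(zx)$ for $z>0$. The last two displays give
\begin{align}
 \int_0^\infty e^{-z^\alpha t}\,\PP^x(\tau_0>t)\,dt&=z^{1-\alpha}\cdot\frac1z\biggl(1-\frac{u(-zx)}{u(0)}\biggr),\label{eq:lap:hit}\\
 \int_0^\infty e^{-z^\alpha t}\,p_t^0(x,y)\,dt&=z^{1-\alpha}\biggl(u(z(y-x))-\frac{u(-zx)\,u(zy)}{u(0)}\biggr).\label{eq:lap:kernel}
\end{align}
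These classical identities are also the point of departure in~\cite{mucha}.

For $y\ne0$ the kernel~\eqref{eq:hunt} is continuous in $t>0$. Indeed, $y\,p_t(y)=v\,p_1(v)$ with $v=t^{-1/\alpha}y$, and $v\,p_1(v)$ vanishes at infinity, being a multiple of the Fourier transform of the integrable function $(e^{-\psi})'$. Thus $t\mapsto p_t(y)$, extended by zero to $t\le0$, is bounded and continuous, and dominated convergence applies in~\eqref{eq:hunt}.

\subsection{Test functions}

The following class, taken from~\cite{kk,mucha}, appears only in Theorem~\ref{thm:spec}(c).

\begin{definition}\label{def:H}
A function $f:\RR\setminus\{0\}\to\RR$ belongs to $\Ha$ if it has a holomorphic extension to $\CC\setminus i\RR$ with the following property. For each $\varepsilon\in(0,\frac\pi2)$ there are $C,\delta>0$ such that $|f(\pm z)|\le C\min\{1,|z|^{-\delta|z|}\}$ whenever $|\arg z|\le\frac\pi2-\varepsilon$.
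\end{definition}

\subsection{An auxiliary lemma}

The next result is a form of the classical inversion along Hankel's contour; compare~\cite[Lemma~2]{kk}.

\begin{lemma}\label{lem:inv}
Let $q:(0,\infty)\to\RR$ be right-continuous, let $\ph$ be holomorphic in $\Omega$, and suppose that
\[
 \int_0^\infty e^{-z^\alpha t}q(t)\,dt=z^{1-\alpha}\ph(z),\qquad z>0,
\]
with an absolutely convergent integral. Assume that for some $\gamma\in[0,1)$,
\[
 |\ph(z)|\le C|z|^{-\gamma}\quad\text{if }\re z\ge0,\qquad\quad |\ph(z)|\le C|z|^{-\gamma}e^{C|z|}\quad\text{if }z\in\Sigma .
\]
Then, for every $t>0$,
\[
 q(t)=\frac\alpha\pi\int_0^\infty e^{-s^\alpha t}\im\bigl(\omega\,\ph(\omega s)\bigr)\,ds .
\]
\end{lemma}

\begin{proof}
On $i\RR\cup\Sigma$ we have $\re z^\alpha\le-c|z|^\alpha$, where $c=-\cos\frac{\alpha\pi}{2}>0$. Hence
\[
 \tilde q(t)=\frac{\alpha}{2\pi i}\int_{-i\infty}^{i\infty}e^{z^\alpha t}\ph(z)\,dz
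\]
is a continuous function of $t>0$. Let $\zeta>0$. As $r^{-\gamma}/(\zeta^\alpha+cr^\alpha)$ is integrable over $r>0$, Fubini's theorem gives
\[
 \int_0^\infty e^{-\zeta^\alpha t}\tilde q(t)\,dt=\frac{\alpha}{2\pi i}\int_{-i\infty}^{i\infty}\frac{\ph(z)}{\zeta^\alpha-z^\alpha}\,dz=\zeta^{1-\alpha}\ph(\zeta).
\]
In the last step we closed the contour in the right half-plane, where the only pole is $z=\zeta$. Uniqueness of Laplace transforms and right-continuity imply that $q=\tilde q$. Since $\ph$ is real on $(0,\infty)$, we have $\ph(\bar z)=\overline{\ph(z)}$, and so
\[
 q(t)=\frac\alpha\pi\im\int_0^{i\infty}e^{z^\alpha t}\ph(z)\,dz .
\]
In $\Sigma$ the integrand is at most $C|z|^{-\gamma}\exp(C|z|-ct|z|^\alpha)$ in modulus. Because $\alpha>1$, we may rotate the ray to $\{\omega s:s>0\}$, and the lemma follows.
\end{proof}

\section{Properties of the function $u$}\label{sec:u}

Let $W(x)=e^{-x\sin\theta}\cos(x\cos\theta+\theta)$.

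\begin{proposition}\label{prop:u}
For every $x\in\RR$, the function $z\mapsto u(zx)$, $z>0$, extends to a holomorphic function $U(z,x)$ of $z\in\Omega$. Moreover:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|U(z,x)|\le u(0)$ if $\re z\ge0$, and $|U(z,x)|\le Ce^{|zx|}$ in $\Omega$, with $C=C(\alpha,\rho)$;
\item $U(z,x)=u(0)+O(|z|^{\alpha-1})$ as $z\to0$ in $\Omega$;
\item $\kappa\,u(0)=\cos\theta$, and for $s>0$,
\begin{equation}\label{eq:key}
 \kappa\,U(\omega s,x)=W(sx)+\bar\omega\,F^+(sx).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $x>0$ and $\rho<\frac1\alpha$, so that $\beta=\frac\pi2-\theta=\pi\rho$ lies in $(0,\frac\pi\alpha)$. We will continue $u$ from $(0,\infty)$ to $\Omega$, keep the name $u$ for the continuation, and set $U(z,x)=u(zx)$. Note that $1+e^{\mp i\alpha\beta}w^\alpha$ vanishes exactly when $|w|=1$ and $\arg w\mp\beta$ is an odd multiple of $\frac\pi\alpha$.

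\smallskip\noindent\emph{Step 1: the first rotation.} The substitution $w=i\xi$ gives
\[
 u(x)=\frac1\pi\re\int_0^\infty\frac{e^{-i\xi x}}{1+e^{i\alpha\theta}\xi^\alpha}\,d\xi=\frac1\pi\im\int_0^{i\infty}\frac{e^{-wx}}{1+e^{-i\alpha\beta}w^\alpha}\,dw .
\]
The last integrand has no pole in the closed first quadrant. Rotating the ray to $(0,\infty)$, we find that
\begin{equation}\label{eq:first}
 u(z)=\int_0^\infty e^{-wz}m(w)\,dw
\end{equation}
for $z>0$, where
\[
 m(w)=\frac{1}{2\pi i}\biggl(\frac{1}{1+e^{-i\alpha\beta}w^\alpha}-\frac{1}{1+e^{i\alpha\beta}w^\alpha}\biggr)=\frac1\pi\,\frac{w^\alpha\sin(\alpha\beta)}{w^{2\alpha}+2w^\alpha\cos(\alpha\beta)+1}.
\]
Formulas~\eqref{eq:first} and~\eqref{eq:G} continue $u$ and $G^+$ from $(0,\infty)$ to the half-plane $\re z>0$.

\smallskip\noindent\emph{Step 2: the second rotation.} Let $\frac\pi\alpha-\frac\pi2<\arg z<\frac\pi2$. Then $|e^{-wz}|\le1$ in the sector $-\frac\pi\alpha\le\arg w\le0$. The only pole of $m$ in this sector is $w_0=\bar\omega e^{i\beta}$, and its residue is $-w_0/(2\pi i\alpha)$. Rotating the ray in~\eqref{eq:first} clockwise to $\{\bar\omega r:r>0\}$, we obtain
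\begin{equation}\label{eq:second}
 u(z)=\frac{w_0}{\alpha}\,e^{-w_0z}+\bar\omega\int_0^\infty e^{-r\bar\omega z}m(\bar\omega r)\,dr=\frac{w_0}{\alpha}\,e^{-w_0z}-\frac{\bar\omega}{\kappa}\,G^+(\bar\omega z),
\end{equation}
because $(\bar\omega r)^\alpha=-r^\alpha$. The right-hand side is holomorphic for $\frac\pi\alpha-\frac\pi2<\arg z<\pi$, since $\re(\bar\omega z)>0$ there. Together with the reflection $u(\bar z)=\overline{u(z)}$, this continues $u$ to $\Omega$.

\smallskip\noindent\emph{Step 3: the estimates.} Both~\eqref{eq:first} and~\eqref{eq:G} are Laplace transforms of non-negative functions bounded by $C\min\{1,r^{-\alpha}\}$. In the right half-plane such a transform is bounded in modulus by its limit at $0$, and it differs from this limit by at most
\[
 C\int_0^\infty\min\{2,r|z|\}\,r^{-\alpha}\,dr\le C|z|^{\alpha-1}.
\]
As $|w_0|=1$, part~(a) follows from~\eqref{eq:first} and~\eqref{eq:second}. So does part~(b): each of the two formulas equals a constant plus $O(|z|^{\alpha-1})$ near $0$, and both constants are $u(0)$, because the sectors of validity overlap.

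\smallskip\noindent\emph{Step 4: the value at $\omega x$.} It is enough to prove~\eqref{eq:key} for $s=1$. Put $b=x\cos\theta+\theta$. Since $e^{i\beta}=ie^{-i\theta}$, formula~\eqref{eq:second} with $z=\omega x$ reads
\[
 \kappa\,\omega\,u(\omega x)=i\sin\tfrac\pi\alpha\;e^{-ib}\,e^{-x\sin\theta}-G^+(x).
\]
Now $i\sin\frac\pi\alpha\;e^{-ib}=\omega\cos b-\cos(b+\frac\pi\alpha)$, so by~\eqref{eq:F} the right-hand side is $\omega W(x)+F^+(x)$. This proves~\eqref{eq:key}. Let $x\to0^+$ in this identity. The imaginary parts give $F^+(0^+)=0$, and then the real parts give $\kappa\,u(0)=W(0)=\cos\theta$.

\smallskip\noindent\emph{Step 5: the remaining cases.} If $x>0$ and $\rho=\frac1\alpha$, then $\psi(\xi)=-(i\xi)^\alpha$ for all real $\xi$, and closing the contour to the right yields
\[
 u(x)=\frac{1}{2\pi i}\int_{-i\infty}^{i\infty}\frac{e^{-wx}}{1-w^\alpha}\,dw=\frac{e^{-x}}{\alpha}.
\]
Thus (a) and (b) are clear. Here $w_0=1$ and $G^+=0$ on $(0,\infty)$, so the two outer expressions in~\eqref{eq:second} are still equal, and Step~4 gives~(c).

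For $x=0$ we have $U(z,0)=u(0)$, and~\eqref{eq:key} is the identity $\kappa\,u(0)=\cos\theta$. Finally, the case $x<0$ follows by considering the process $-X_t$. This replaces $\theta$ by $-\theta$, and $u(x)$, $W(x)$, $F^+(x)$ by $u(-x)$, $W(-x)$, $F^+(-x)$.
\end{proof}

\section{Spectral expansion of the killed semigroup}\label{sec:spec}

For $z\in\Omega$ and $x,y\in\RR$, define
\[
 K(z,x,y)=U(z,y-x)-\frac{U(z,-x)\,U(z,y)}{u(0)}.
\]
Then $K(rz,x,y)=K(z,rx,ry)$ for $r>0$, and by Proposition~\ref{prop:u}(a),
\begin{equation}\label{eq:Kbound}
 |K(z,x,y)|\le2u(0)\quad\text{if }\re z\ge0,\qquad |K(z,x,y)|\le Ce^{|z|(|x|+|y|)}\quad\text{in }\Omega .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:spec}\textup{(a)} and \textup{(b)}]
By Proposition~\ref{prop:u}(c),
\[
 \kappa\,\omega K(\omega,x,y)=\omega W(y-x)+F^+(y-x)-\frac{(\omega W(-x)+F^-(x))(W(y)+\bar\omega F^+(y))}{\cos\theta}.
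\]
We take imaginary parts, as in~\cite{kwasnicki,mucha}. The term $F^+(y-x)$ and the two mixed products are real, and therefore
\begin{equation}\label{eq:ImK}
\begin{aligned}
 \alpha\cos\theta\,\im\bigl(\omega K(\omega,x,y)\bigr)&=F^-(x)F^+(y)+W(y-x)\cos\theta-W(-x)W(y)\\
 &=F^-(x)F^+(y)+S^-(x)S^+(y).
\end{aligned}
\end{equation}
The second equality is the identity
\[
 \cos(b-a+\theta)\cos\theta-\cos(\theta-a)\cos(\theta+b)=\sin a\sin b
\]
with $a=x\cos\theta$ and $b=y\cos\theta$, multiplied by $e^{(x-y)\sin\theta}$.

By~\eqref{eq:lap:kernel} and~\eqref{eq:Kbound}, Lemma~\ref{lem:inv} applies with $q(t)=p_t^0(x,y)$, $\ph(z)=K(z,x,y)$ and $\gamma=0$. Since $\ph(\omega s)=K(\omega,sx,sy)$, formula~\eqref{eq:ImK} turns its conclusion into~\eqref{eq:kernel}.

To get~(b), integrate~\eqref{eq:kernel} against $g(x)f(y)$. Fubini's theorem applies to each of the two terms, because $|F^\pm(x)|$ and $|S^\pm(x)|$ are at most $Ce^{|x|}$ and $\alpha>1$.
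\end{proof}

Functions in $\Ha$ may decay too slowly for this use of Fubini's theorem, so for them we integrate first and invert afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:spec}\textup{(c)}]
Let $q(t)$ be the left-hand side of~\eqref{eq:spec}. It is bounded and right-continuous, since $X_t$ has right-continuous paths, $f$ is bounded and continuous in $\RR\setminus\{0\}$, and $g$ is integrable. By~\eqref{eq:lap:kernel}, its Laplace transform at $z^\alpha$ is $z^{1-\alpha}\ph(z)$, where
\begin{align*}
 \ph(z)&=\iint_{\RR^2}K(z,x,y)\,g(x)f(y)\,dx\,dy\\
 &=\int_0^{2\pi}\!\!\int_0^\infty K(rz,\cos a,\sin a)\,g(r\cos a)f(r\sin a)\,r\,dr\,da .
\end{align*}
By~\eqref{eq:Kbound} and the superexponential decay of $f$ and $g$, the function $\ph$ is holomorphic in $\Omega$ and bounded for $\re z\ge0$.

Let $z\in\Sigma$ and $\eta=e^{i(\pi/2-\pi/\alpha)}$, and note that $-\frac\pi2<\arg\eta<0$. For $a\notin\frac\pi2\mathbb Z$, the same bounds allow us to rotate the ray of the inner integral to $\{\eta r:r>0\}$. Hence
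\[
 \ph(z)=\eta^2\iint_{\RR^2}K(\eta z,x,y)\,g(\eta x)f(\eta y)\,dx\,dy .
\]
As $\re(\eta z)\ge0$, this shows that $\ph$ is bounded in $\Sigma$ too. Lemma~\ref{lem:inv} and~\eqref{eq:ImK} now give~\eqref{eq:spec}, with the two terms under a single integral with respect to $s$. They can be separated, because rotating both half-lines by the angle $-\theta$ shows that
\[
 \int_\RR S^+(sy)f(y)\,dy=\im\int_\RR e^{isye^{i\theta}}f(y)\,dy=\im\int_\RR e^{isy}f(e^{-i\theta}y)\,e^{-i\theta}dy
\]
is bounded in $s>0$, and the same is true of $\int_\RR S^-(sx)g(x)\,dx$.
\end{proof}

\section{Hitting time}\label{sec:hit}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
The function $q(t)=\PP^x(\tau_0>t)$ is right-continuous, and by~\eqref{eq:lap:hit} its Laplace transform at $z^\alpha$ is $z^{1-\alpha}\ph(z)$, where
\[
 \ph(z)=\frac1z\biggl(1-\frac{U(z,-x)}{u(0)}\biggr).
\]
The bounds required in Lemma~\ref{lem:inv} hold with $\gamma=2-\alpha$, by Proposition~\ref{prop:u}(b) near the origin and by Proposition~\ref{prop:u}(a) away from it. By Proposition~\ref{prop:u}(c),
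\[
 \im\bigl(\omega\,\ph(\omega s)\bigr)=-\frac{\im\bigl(W(-sx)+\bar\omega F^-(sx)\bigr)}{s\cos\theta}=\frac{\sin\frac\pi\alpha}{\cos\theta}\,\frac{F^-(sx)}{s}.
\]
Lemma~\ref{lem:inv} therefore gives~\eqref{eq:hit}.
\end{proof}

\begin{remark}\label{rem:check}
Two known cases confirm the corrections in Remark~\ref{rem:constants}. For $\theta=0$, formula~\eqref{eq:kernel}, with its factor $1/\pi$, is the stable case of the formula for the killed transition density in~\cite{kwasnicki}. For $\rho=\frac1\alpha$ and $x<0$ we have $\EE^xe^{-\lambda\tau_0}=\exp(-|x|\lambda^{1/\alpha})$, and~\eqref{eq:hit} becomes
\[
 \PP^x(\tau_0>t)=\frac\alpha\pi\int_0^\infty e^{-s^\alpha t-s|x|\cos(\pi/\alpha)}\sin\bigl(s|x|\sin\tfrac\pi\alpha\bigr)\frac{ds}{s}.
\]
Differentiation in $t$ yields Pollard's formula~\cite{pollard} for the positive stable density of index $1/\alpha$.
\end{remark}

\begin{thebibliography}{99}

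\bibitem{bertoin}
J.~Bertoin, \emph{Lévy Processes}. Cambridge University Press, Cambridge, 1996.

\bibitem{erdogan}
M.~B.~Erdoğan, \emph{Analytic and asymptotic properties of non-symmetric Linnik's probability densities}. J. Fourier Anal. Appl. 5(6) (1999), 523--544.

\bibitem{jk}
T.~Juszczyszyn, M.~Kwaśnicki, \emph{Hitting times of points for symmetric Lévy processes with completely monotone jumps}. Electron. J. Probab. 20 (2015); arXiv:1403.3714.

\bibitem{kk}
A.~Kuznetsov, M.~Kwaśnicki, \emph{Spectral analysis of stable processes on the positive half-line}. Electron. J. Probab. 23 (2018), no.~10, 1--29; numbering as in arXiv:1509.06435.

\bibitem{kkpw}
A.~Kuznetsov, A.~E.~Kyprianou, J.~C.~Pardo, A.~R.~Watson, \emph{The hitting time of zero for a stable process}. Electron. J. Probab. 19 (2014), no.~30, 1--26.

\bibitem{kwasnicki}
M.~Kwaśnicki, \emph{Spectral theory for symmetric one-dimensional Lévy processes killed upon hitting the origin}. Electron. J. Probab. 17 (2012), no.~83, 1--29.

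\bibitem{suprema}
M.~Kwaśnicki, \emph{Suprema of Lévy processes with completely monotone jumps: spectral-theoretic approach}. arXiv:2212.11390.

\bibitem{ls}
J.~Letemplier, T.~Simon, \emph{Unimodality of hitting times for stable processes}. Séminaire de Probabilités XLVI, Lecture Notes in Math. 2123, Springer, 2014; arXiv:1309.5321.

\bibitem{mucha}
J.~Mucha, \emph{Spectral theory for one-dimensional (non-symmetric) stable processes killed upon hitting the origin}. Electron. J. Probab. 26 (2021), 1--33; arXiv:1910.12821.

\bibitem{peskir}
G.~Peskir, \emph{The law of the hitting times to points by a stable Lévy process with no negative jumps}. Electron. Commun. Probab. 13 (2008), 653--659.

\bibitem{pollard}
H.~Pollard, \emph{The representation of $e^{-x^\lambda}$ as a Laplace integral}. Bull. Amer. Math. Soc. 52 (1946), 908--910.

\bibitem{sato}
K.~Sato, \emph{Lévy Processes and Infinitely Divisible Distributions}. Cambridge University Press, Cambridge, 1999.

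\bibitem{simon}
T.~Simon, \emph{Hitting densities for spectrally positive stable processes}. Stochastics 83 (2011), 203--214.

\bibitem{yyy}
K.~Yano, Y.~Yano, M.~Yor, \emph{On the laws of first hitting times of points for one-dimensional symmetric stable Lévy processes}. Séminaire de Probabilités XLII, Lecture Notes in Math. 1979, Springer, 2009; arXiv:0811.2046.

\end{thebibliography}

\end{document}
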